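\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\X}{\mathcal X}
\newcommand{\MIL}{M_{\mathbf{IL}}}
\newcommand{\SF}[1]{\ensuremath{(\mathbf S_{#1})}}

\title{A short proof of the classification of planar quadratic vector fields\\
with invariant lines of total multiplicity at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlomiuk and Vulpe classified the real quadratic differential systems whose
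invariant lines have total multiplicity five or six, up to affine maps and time
rescaling, and described each class by invariants and comitants. We give a short
proof of their classification which can be checked by hand. An identity for the
inflection polynomial and a count of degrees show that some linear function of
the coordinates satisfies an autonomous equation. This leads to five canonical
forms, from which we obtain the 41 configurations, the multiplicities of their
lines and the invariant conditions.
\end{abstract}

\section{Introduction}

The objects of this article are the real differential systems
\begin{equation}\label{sys}
 \dot x=p(x,y),\qquad \dot y=q(x,y),\qquad p,q\in\R[x,y],\quad
 \max(\deg p,\deg q)=2,
\end{equation}
and their vector fields $\X=p\,\partial_x+q\,\partial_y$. Following Darboux
\cite{Darb}, a complex affine line $\ell=0$ is called \emph{invariant} if
$\ell$ divides $\X\ell$. The line at infinity is always counted as invariant.

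\begin{notation}
Let $p_i,q_i$ be the homogeneous parts of degree $i$ of $p,q$, and put
$C_i=yp_i-xq_i$. We write $\QQ$ for the class of systems \eqref{sys} with
$\gcd(p,q)=1$ and $C_2\ne0$. Two systems are \emph{equivalent} if they differ by
a real affine transformation and a rescaling $t\to\lambda t$, $\lambda\ne0$.
\end{notation}

\begin{definition}[\cite{SV}]
The \emph{multiplicity} of an invariant line $\ell$ of a system $S$ is the
largest $m$ for which $S$ is a limit of real quadratic systems having $m$
distinct invariant lines that all tend to $\ell$ in $\mathbb P_2(\C)$. The sum
of the multiplicities of all the invariant lines is denoted by $\MIL$. The
\emph{configuration} of $S$ consists of its invariant lines and the real
singular points on them, all taken with their multiplicities.
\end{definition}

The bound of six invariant lines is in \cite{AGL}. Schlomiuk and Vulpe
\cite[Theorems 5.1 and 6.1]{SV} solved the following two problems.

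\smallskip
I) List the systems of $\QQ$ with $\MIL\ge5$ up to equivalence, together with
their configurations.

II) Decide, from invariants and comitants, whether a given system of $\QQ$ is
equivalent to one on the list, and to which orbit or family of orbits it belongs.
\smallskip

Their proof imposes necessary conditions on four canonical forms, computes
greatest common divisors and resultants in each subcase, and confirms the
multiplicities by 31 separate perturbations. Classifications of the same kind
were later obtained for other families, for instance in \cite{SV4,BSV}. From the
case $\MIL=6$, Favre and Pereira \cite{FP} deduced that there are three convex
foliations of degree two on $\mathbb P_2(\C)$ up to projective transformations.
Bedrouni and Mar\'{\i}n \cite{BM} gave a simpler, independent proof of that
consequence, using the dual web to locate radial singular points. Their result
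does not cover the real affine orbits, the case $\MIL=5$ or Problem II. We know
of no second proof of the complete classification.

We solve Problem I in Theorem \ref{th:orbits} and Problem II in Theorem
\ref{th:cond}, treating $\MIL=5$ and $\MIL=6$ together. Between them these
theorems contain the two theorems of \cite{SV}; Remark \ref{rem:compare} records
some small corrections to the ranges of the parameters. The main step is Lemma
\ref{lem:count}: a product of four invariant lines divides a product of three
conics, so one of the conics consists of invariant lines. No comitants or
resultants are needed to reach the normal forms, and two formulas replace the
tables of perturbations.

We use the inflection (or first extactic) polynomial, studied by Pereira
\cite{Per} and related to multiplicity by Christopher, Llibre and Pereira
\cite{CLP}. This polynomial and the polynomial $C_2(P,Q)$ below are, up to sign,
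the comitants $\mathcal E_1,\mathcal E_2$ of \cite{SV}, where they already serve
to bound multiplicities. The numbering of the orbits, the comitants of Section
\ref{sec:com} and the conditions in Table 2 are also those of \cite{SV}. No
result of these papers is assumed.

\section{The inflection divisor and the multiplicity of invariant lines}

Let $P=Z^2p(X/Z,Y/Z)$ and $Q=Z^2q(X/Z,Y/Z)$, and keep the name $\X$ for
$P\,\partial_X+Q\,\partial_Y$. A linear form $\ell(X,Y,Z)$ defines an invariant
line exactly when $\ell\mid\X\ell$. This includes $\ell=Z$, since $\X Z=0$.

\begin{notation}
The \emph{inflection polynomial} is the quintic form $E=P\,\X Q-Q\,\X P$. For a
system in $\QQ$ we denote by $F$ the product of the invariant linear factors of
$E$ over $\C$, each with its exponent in $E$. The next lemma shows that $E\ne0$.
\end{notation}

An affine change of coordinates multiplies $E$ by a nonzero constant. Since
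$E=\X X\cdot\X^2Y-\X Y\cdot\X^2X$, we see by moving a line to $X=0$ that every
invariant affine line of any system \eqref{sys} divides $E$.

\begin{lemma}\label{lem:id}
For a system in $\QQ$, factor $C_2=L_1L_2L_3$ into complex linear forms. Then
\begin{equation}\label{id}
 \X E=(P_X+Q_Y)\,E-2\,C_2(P,Q),\qquad
 C_2(P,Q)=\X L_1\cdot\X L_2\cdot\X L_3\ne0 .
\end{equation}
Consequently $E\ne0$, and $F$ divides $\X L_1\cdot\X L_2\cdot\X L_3$.
\end{lemma}

\begin{proof}
Put $v=(P,Q)$ and $v_2=(p_2,q_2)$, and let $J$ be the Jacobian matrix of $v$
with respect to $X,Y$. Then $\X v=Jv$, $E=\det(v,Jv)$ and
$\X(Jv)=J^2v+2v_2(P,Q)$. By the Cayley--Hamilton theorem,
\[
 \X E=\det(v,J^2v)+2\det\big(v,v_2(P,Q)\big)=(\operatorname{tr}J)E-2C_2(P,Q).
\]
Also $L_i(P,Q)=\X L_i$, and this is not zero because $P,Q$ are coprime. Finally
$F\mid\X F$, so $F$ divides both $E$ and $\X E$.
\end{proof}

\begin{lemma}\label{lem:mult}
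For $S\in\QQ$, the multiplicity of each invariant line is at most its exponent
in $ZF$. In particular $\MIL\le1+\deg F\le6$. If $S$ is a limit of real
quadratic systems with $\deg F$ distinct invariant affine lines, then the
multiplicity of every line equals its exponent in $ZF$.
\end{lemma}

\begin{proof}
Let $S_k\to S$, where each $S_k$ has $m$ distinct invariant affine lines.
Normalize their equations to have norm one and pass to a subsequence along which
these converge to $\ell_1,\dots,\ell_m$. Divisibility of forms of fixed degrees
passes to the limit when the divisor has a nonzero limit. Hence the $\ell_i$ are
invariant for $S$ and their product divides $E$, so it divides $F$. This gives
the upper bound. If $m=\deg F$, the product is a constant multiple of $F$, and
the sequence $S_k$ attains the bound for all the lines at once.
\end{proof}

\section{Canonical forms of the systems with $\deg F\ge4$}

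\begin{lemma}\label{lem:count}
If $\deg F\ge4$, there is a nonzero complex linear form $L(x,y)$ such that
$\dot L$ is a polynomial in $L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:id} we can write $F=F_1F_2F_3$ with $F_i\mid\X L_i$. Some
$F_i$ has degree two. For $L=L_i$, the conic $\X L$ is then a product of two
invariant lines. Let $\ell=L'(X,Y)+cZ$ be one of them. It divides $\X L$ and
$\X\ell=\X L'$. If $L,L'$ were independent, $\ell$ would divide $P$ and $Q$.
So both factors of $\X L$ are combinations of $L$ and $Z$.
\end{proof}

From now on we write forms in the chart $Z=1$, so that a factor $Z^j$ appears as
a drop of the degree by $j$. A \emph{shear} is a change $y\to y+m(x)$ with $m$
real and $\deg m\le1$. It leaves $E$ unchanged.

\begin{proposition}\label{pr:forms}
A system in $\QQ$ with $\deg F\ge4$ is equivalent to one of the forms
\[
\begin{array}{lll}
\SF1\quad & \dot x=p(x), & \dot y=q(y),\\[2pt]
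\SF2 & \dot z=\varphi(z), & z=y+ix,\\[2pt]
\SF3 & \dot x=p(x), & \dot y=p'(x)\,y+s(x),\\[2pt]
\SF4 & \dot x=x\,r(x),\quad & \dot y=y\,r(x)+W(x,y),\\[2pt]
\SF5 & \dot x=x\,r(x), & \dot y=-r_0\,y+s(x).
\end{array}
\]
Here $\varphi$ is a complex quadratic polynomial, while $r=r_0+gx$,
$s=s_0+s_1x+s_2x^2$ and $W=ay^2+\beta xy+\gamma x^2$ are real.
\end{proposition}

\begin{proof}
If the form $L$ of Lemma \ref{lem:count} is not proportional to a real form, it
is a complex coordinate on $\R^2$ and we have \SF2. Otherwise we take $L=x$ and
obtain
\[
 \dot x=p(x),\quad \dot y=ay^2+b(x)y+s(x),\qquad
 E=pR,\quad R=p\,q_x+(q_y-p')\,q .
\]
As $\deg F\ge4$, the cubic form $R$ has at least two invariant linear factors,
which may coincide.

\smallskip\noindent
\textbf{The case $a\ne0$.} Scale $y$ so that $a=1$. Then $R$ contains the term
$2y^3$, so the two factors are of the form $y-m_1(x)$ and $y-m_2(x)$. We can
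choose them both real or complex conjugate.

1) Suppose that $m_1=m_2$. A shear makes $m_1=0$, and then $s=0$. The vanishing
of $R/y$ on $y=0$ reads $pb'-p'b+b^2=0$. If $b=0$ we have \SF1. If not, then
$(p/b)'=1$, so $p=xb$ after a translation of $x$. This is \SF4 with $r=b$ and
$W=y^2$.

2) Suppose that the lines are distinct and parallel. Their common slope is real,
and a shear makes $m_1,m_2$ constant. As $q$ vanishes on both lines,
$q=(y-m_1)(y-m_2)$, and we have \SF1.

3) Suppose that the lines cross. Their common point is real and singular; take
it as the origin. Then $p=xr$ and $m_i=\mu_ix$. On the $i$-th line
$q=\mu_ip=yr$. Therefore $q-yr=(y-\mu_1x)(y-\mu_2x)$, and we have \SF4.

\smallskip\noindent
\textbf{The case $a=0$.} With $w=b-p'$ we have
\[
 R=p\,(b'y+s')+w\,(by+s).
\]
If $w=0$ we have \SF3. Assume $w\ne0$ and write $p_2=gx^2$. The invariant
factors of $R$ are of three kinds.
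\begin{itemize}
\item[(a)] At most one of them involves $y$, since $\deg_yR\le1$. Such a factor
is real, and the shear which takes it to $y=0$ makes $s=0$.
\item[(b)] An invariant line $x=x_0$ divides $R$ exactly when $w(x_0)=0$, since
$p$ vanishes on it and $q=by+s$ does not vanish identically on it. There is at
most one such line, and it is real.
\item[(c)] The cubic part of $R$ is $-b'C_2$. So $Z\mid R$ exactly when $b$ is
constant.
\end{itemize}

1) Let $b$ be constant. Then $R/Z$ has an invariant factor. If it is of kind
(a), we obtain \SF1. If it is of kind (b), then $b=p'(x_0)$, and $\deg p=2$
because $w\ne0$. At the other root of $p$, which may equal $x_0$, we have
$p'=-b$. Moving that root to $0$ gives \SF5. If the factor is $Z$, the quadratic
terms of $R$ vanish:
\[
 gb=0,\qquad (p'(0)+b)\,s_2=g\,s_1 .
\]
When $g\ne0$ we first remove $s_2$ by a shear; then $b=s_1=0$, which is \SF1.
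When $g=0$ we have $s_2\ne0$, as the system is quadratic. Hence $b=-p'$ and
$2b=w\ne0$, and moving the root of $p$ to $0$ gives \SF5.

2) Let $b$ be nonconstant. One of the two factors is of kind (b), and we take it
to be $x$. Then $p=xr$, $b(0)=r_0$, and $w=\kappa x$ with $\kappa\ne0$. To reach
\SF4 it is enough to arrange that $s_0=s_1=0$. If the second factor is of kind
(a), a shear does this. Otherwise $x^2\mid R$, that is,
\[
 r_0(b'y+s_1)+\kappa(r_0y+s_0)=0 .
\]
Here $r_0\ne0$, for otherwise $s_0=0$ and $x$ divides both $p$ and $q$. So a
translation of $y$ makes $s_0=0$, and the identity then gives $s_1=0$.
\end{proof}

\begin{remark}\label{rem:W}
Every quadratic part with $p_2=gx^2$ can be written as $(gx^2,\ gxy+W)$. Then
$C_2=-xW$, so $W\ne0$ in the class $\QQ$. Put $\Delta=\beta^2-4a\gamma$. The
linear maps which preserve the line $x=0$ preserve this shape, and also the form
\SF4. By completing the square (or removing $\gamma$, if $a=0\ne\beta$) and
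scaling, they reduce $W$ to one of
\[
 W_1=y^2-xy,\quad W_2=-x^2-y^2,\quad W_3=y^2,\quad W_4=-xy,\quad W_5=-x^2,
\]
for which $\Delta=1,-4,0,1,0$. For $W_1$ and $W_2$ we may take $g\ge0$, using
$(x,y)\to(-x,y-x)$ and $(x,y)\to(-x,y)$ respectively. For $W_3$ and $W_5$ a
scaling gives $g\in\{0,1\}$. The quadratic parts with $g^2=\Delta$ are then
\begin{equation}\label{N0}
 (x^2,y^2),\quad (0,y^2),\quad (x^2,0),\quad (-x^2,-2xy),\quad (0,-x^2).
\end{equation}
\end{remark}

\section{The comitants which distinguish the configurations}\label{sec:com}

This section is needed only for Problem II. The transvectant of two binary forms
(see \cite{Olver}) is
\[
 (u,w)^{(k)}=\sum_{j=0}^k(-1)^j\binom kj
 \frac{\partial^ku}{\partial x^{k-j}\partial y^j}\,
 \frac{\partial^kw}{\partial x^j\partial y^{k-j}} .
\]

\begin{notation}[\cite{SV}]
Write $y\,p(\xi,\zeta)-x\,q(\xi,\zeta)=\alpha_1\xi^2+\alpha_2\xi\zeta
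+\alpha_3\zeta^2+\alpha_4\xi+\alpha_5\zeta+\alpha_6$ and put
\[
 H=4\alpha_1\alpha_3-\alpha_2^2,\qquad
 D=\alpha_6H+\alpha_2\alpha_4\alpha_5-\alpha_1\alpha_5^2-\alpha_3\alpha_4^2 .
\]
Thus $D$ is four times the determinant of this conic in
$\xi,\zeta$.\footnote{This is the sign of $D$ used in the computations and
tables of \cite{SV}. The definition displayed in the arXiv version of that paper
has the opposite sign.} Let $D_i=\partial_xp_i+\partial_yq_i$ and
\begin{align*}
 &K=(p_2,q_2)^{(1)},\qquad N=K+H, && M=(C_2,C_2)^{(2)},\\
 &B_3=(C_2,D)^{(1)}, && B_2=(B_3,B_3)^{(2)}-6B_3\,(C_2,D)^{(3)},\\
 &H_1=-\big((M,C_2)^{(1)},D\big)^{(3)}, && H_2=(C_1,2H-N)^{(1)}-2D_1N,\\
 &H_3=(C_2,D)^{(2)}, && H_4=\big(H_3,(C_2,D_2)^{(1)}\big)^{(2)},\\
 &H_5=\big(M,(D,D)^{(2)}\big)^{(2)}+8\big(H_3,(D,D_2)^{(1)}\big)^{(2)},
   && H_6=16N^2H_3+H_2^2M,\\
 &N_1=C_1M-2C_2\,(C_1,C_2)^{(2)}, && N_2=D_1(C_1,C_2)^{(2)}-(M,C_0)^{(1)},\\
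 &N_3=(C_2,C_1)^{(1)}, && N_4=4(C_2,C_0)^{(1)}-3C_1D_1,\\
 &N_5=\big((D_2,C_1)^{(1)}+D_1D_2\big)^2-4M(C_0,D_2)^{(1)},\\
 &N_6=8D+C_2\big[8(C_0,D_2)^{(1)}-3(C_1,C_1)^{(2)}+2D_1^2\big].
\end{align*}
The discriminants of $C_2$, $K$, $N$ are denoted by $\eta$, $\mu$, $\theta$.
A binary form is called positive (negative) if it is nonzero and takes no
negative (positive) values.
\end{notation}

\begin{remark}\label{rem:cov}
A linear change of coordinates, real or complex, of determinant $\delta$
multiplies $C_i$ and $D$ by $\delta$ and leaves $D_i,H,K$ unchanged. A
transvectant of index $k$ contributes a factor $\delta^{-k}$. So each polynomial
above is multiplied by a power of $\delta$, and under $t\to\lambda t$ by a power
of $\lambda$. Both exponents are even for $\eta,H_1,H_3,H_5,N_5$, the only
polynomials whose signs we use. Translations change neither $p_2,q_2$ nor the
determinant $D$. Hence they can affect only $D_1,H_2,H_6,N_1,\dots,N_6$ among
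the polynomials of Table 2.
\end{remark}

\begin{lemma}\label{lem:theta}
A system in $\QQ$ has $\theta=0$ if and only if a real linear change brings its
quadratic part to $\dot z=z^2$ or to $(gx^2,\ gxy+W)$. In the first case $N=0$.
In the second case, with $h=(g+\beta)^2-4a\gamma$ and $n=g^2-\Delta$,
\begin{equation}\label{quad}
\begin{gathered}
 H=-x(hx+4agy),\qquad K=2gx\big((g+\beta)x+2ay\big),\\
 N=nx^2,\qquad \eta=a^2\Delta,\qquad \mu=16a^2g^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Formulas \eqref{quad} follow from the definitions. They give $N=0$ for
$(x^2,y^2)$, and hence for $\dot z=z^2$, which has that shape in the coordinates
$z,\bar z$. So $\theta=0$ in both cases.

The converse is the classical test for a common eigenvector of two $2\times2$
matrices (cf.\ \cite{Sh}). Let $J_1,J_2$ be the Jacobian matrices of $(p_2,q_2)$
at $(1,0)$ and $(0,1)$, and let $A=J_1J_2-J_2J_1$. Expanding $K+H$ gives
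$N=-A_{21}x^2+2A_{11}xy+A_{12}y^2$. If $\theta=0\ne N$, choose real coordinates
in which $N$ is a multiple of $x^2$. Then $A_{21}$ is the only nonzero entry of
$A$, and the identities $\operatorname{tr}(AJ_i)=0$ say that
$\partial_yp_2=0$. If $N=0$, then $J_1,J_2$ commute and have a common left
eigenvector, a complex linear form $L$. The differential of $L(p_2,q_2)$ is
everywhere a multiple of $dL$, so $L(p_2,q_2)=gL^2$. We take $x$ proportional to
$L$ if $L$ is proportional to a real form. Otherwise $g\ne0$ and we take $z=gL$.
\end{proof}

The next lemma contains what we need of the relation, found in \cite{SV},
between $B_2,B_3$ and the common factors of $C_2$ and $D$.

\begin{lemma}\label{lem:B}
{\rm(a)} $B_3=0$ if and only if $D=\lambda C_2$ for a constant $\lambda$. In
this case $H_6=(16\lambda N^2+H_2^2)M$ and, if $\eta\ne0$,
$H_1=-576\lambda\eta$.

{\rm(b)} If $C_2$ and $D$ have a common quadratic factor, then $B_2=0$.

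{\rm(c)} Let $B_2=0$. If $C_2=x^2y$, then $D(0,1)=0$. If $C_2=xy(x-y)$, then
$D(1,0)D(0,1)=0$.
\end{lemma}

\begin{proof}
(a) Two binary cubics have zero Jacobian exactly when they are linearly
dependent. The formula for $H_6$ follows from $H_3=\lambda M$. By covariance it
suffices to check the formula for $H_1$ when $C_2=xy(x-y)$. There $\eta=1$ and
\begin{equation}\label{MC}
 M=-8(x^2-xy+y^2),\qquad (M,C_2)^{(1)}=-8(2x^3-3x^2y-3xy^2+2y^3),
\end{equation}
so that $((M,C_2)^{(1)},C_2)^{(3)}=576$.

For (b) and (c), let $c_i,d_i$ be the coefficients of $x^{3-i}y^i$ in $C_2,D$,
and put $[ij]=c_id_j-c_jd_i$. Then
$B_3=3[01]x^4+6[02]x^3y+(9[03]+3[12])x^2y^2+\cdots$ and
$(C_2,D)^{(3)}=36[03]-12[12]$. Hence
\begin{equation}\label{B2}
 B_2(1,0)=648\big([01]([03]+[12])-[02]^2\big).
\end{equation}

(b) If $U$ is the common factor, the brackets are proportional to those of the
pair $xU,yU$, for which \eqref{B2} vanishes. This holds in all linear
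coordinates, so $B_2=0$.

(c) If $C_2$ is $\pm xy^2$, then \eqref{B2} equals $-648d_0^2$, and exchanging
$x$ and $y$ gives the first claim. For $C_2=xy(x-y)$, let $u_1,u_2,u_3$ be the
values of $D$ at $(1,0),(0,1),(-1,-1)$. Then \eqref{B2} equals
$648\,u_1(u_2+u_3)$. The linear map which permutes these three vectors
cyclically has determinant one and preserves $C_2$. So
$u_1(u_2+u_3)=u_2(u_3+u_1)=u_3(u_1+u_2)=0$, which gives $u_1u_2=0$.
\end{proof}

\section{The configurations of invariant lines of the systems with $\MIL\ge5$}

\begin{theorem}\label{th:orbits}
{\rm(i)} A system in $\QQ$ has $\MIL=6$ (respectively $\MIL=5$) if and only if
it is equivalent to a system in one of the rows {\rm VI.1--VI.11} (respectively
{\rm V.1--V.30}) of Table 1. No two systems of the table are equivalent.

{\rm(ii)} The configurations are those given in Table 1, and different rows have
different configurations.

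{\rm(iii)} Each of these systems is a limit of real quadratic systems with
$\MIL$ distinct invariant lines.
\end{theorem}

In Table 1 the third column is $F(x,y,1)$ up to a constant. Its linear factors
over $\C$, with their exponents, are the invariant affine lines with their
multiplicities. The multiplicity of the line at infinity is $m_\infty$. The
last two columns list the real singular points. For finite points a subscript
gives the multiplicity when it exceeds one; $O$ is the origin and $\rho$ is the
root of $r$. The infinite points are the real zeros of $C_2$, beginning with
$[0:1:0]$. For each we give its order $i$ as a zero of $C_2$, or the pair
$(i,j)$ if the conics $P=0$ and $Q=0$ meet there with multiplicity $j>0$.

{\footnotesize
\setlength{\tabcolsep}{3.5pt}\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|l|l|l|c|l|l|}
\multicolumn{6}{r}{\bf Table 1}\\ \hline
Row & Representative & Affine lines & $m_\infty$ & Finite points & Infinite points\\ \hline
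\endhead
\multicolumn{6}{|c|}{Form \SF1; we list $(\dot x,\dot y)$}\\ \hline
VI.1 & $(x^2-1,\ y^2-1)$ & $(x^2-1)(y^2-1)(x-y)$ & 1 & $(\pm1,\pm1)$ & $1,1,1$\\
VI.2 & $(x^2+1,\ y^2+1)$ & $(x^2+1)(y^2+1)(x-y)$ & 1 & none & $1,1,1$\\
VI.5 & $(x^2,\ y^2)$ & $x^2y^2(x-y)$ & 1 & $O_4$ & $1,1,1$\\
V.3 & $(x^2-1,\ g(y^2-1))$, $0<g<1$ & $(x^2-1)(y^2-1)$ & 1 & $(\pm1,\pm1)$ & $1,1,1$\\
V.4 & $(x^2-1,\ g(y^2+1))$, $g>0$ & $(x^2-1)(y^2+1)$ & 1 & none & $1,1,1$\\
V.5 & $(x^2+1,\ g(y^2+1))$, $0<g<1$ & $(x^2+1)(y^2+1)$ & 1 & none & $1,1,1$\\
V.12 & $(x^2-1,\ y^2)$ & $(x^2-1)y^2$ & 1 & $(\pm1,0)_2$ & $1,1,1$\\
V.16 & $(x^2+1,\ y^2)$ & $(x^2+1)y^2$ & 1 & none & $1,1,1$\\ \hline
VI.7 & $(x^2-1,\ 2y)$ & $(x-1)^2(x+1)y$ & 2 & $(\pm1,0)$ & $(2,2),1$\\
V.13 & $(g(x^2-1),\ 2y)$, $0<g\ne1$ & $(x^2-1)y$ & 2 & $(\pm1,0)$ & $(2,2),1$\\
V.15 & $(g(x^2+1),\ 2y)$, $g>0$ & $(x^2+1)y$ & 2 & none & $(2,2),1$\\
V.17 & $(x^2,\ 2y)$ & $x^2y$ & 2 & $O_2$ & $(2,2),1$\\ \hline
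VI.10 & $(x^2,\ 1)$ & $x^3$ & 3 & none & $(2,4),1$\\
V.20 & $(x^2-1,\ 1)$ & $x^2-1$ & 3 & none & $(2,4),1$\\
V.24 & $(x^2+1,\ 1)$ & $x^2+1$ & 3 & none & $(2,4),1$\\ \hline
\multicolumn{6}{|c|}{Form \SF2; we list $\varphi$}\\ \hline
VI.3 & $z^2-1$ & $x\,|z^2-1|^2$ & 1 & $(0,\pm1)$ & $1$\\
VI.4 & $z^2+1$ & $x\,|z^2+1|^2$ & 1 & $(\pm1,0)$ & $1$\\
VI.6 & $z^2$ & $x(x^2+y^2)^2$ & 1 & $O_4$ & $1$\\
V.6 & $z^2+g+i$, $g\in\R$ & $|z^2+g+i|^2$ & 1 & $z=\pm\sqrt{-g-i}$ & $1$\\ \hline
\multicolumn{6}{|c|}{Form \SF3; we list $(\dot x,\dot y)$}\\ \hline
VI.8 & $(1-x^2,\ -2xy)$ & $(x^2-1)^2y$ & 1 & $(\pm1,0)$ & $(2,2),1$\\
VI.9 & $(-1-x^2,\ -2xy)$ & $(x^2+1)^2y$ & 1 & none & $(2,2),1$\\
V.22 & $(1-x^2,\ 1-2xy)$ & $(x^2-1)^2$ & 1 & $\pm(1,\frac12)$ & $(2,2),1$\\
V.25 & $(-1-x^2,\ 1-2xy)$ & $(x^2+1)^2$ & 1 & none & $(2,2),1$\\
V.29 & $(-x^2,\ 1-2xy)$ & $x^4$ & 1 & none & $(2,4),1$\\ \hline
VI.11 & $(x,\ y-x^2)$ & $x^3$ & 3 & $O$ & $(3,3)$\\
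V.27 & $(1+x,\ y-x^2)$ & $(x+1)^2$ & 3 & $(-1,1)$ & $(3,3)$\\
V.30 & $(1,\ -x^2)$ & $1$ & 5 & none & $(3,4)$\\ \hline
\multicolumn{6}{|c|}{Form \SF4; we list $W$ and $r$}\\ \hline
V.1 & $y^2-xy$; $gx+1-g$, $0<g\ne1$ & $x\,r\,y(y-x)$ & 1 & $O,(0,g-1),(\rho,0),(\rho,\rho)$ & $1,1,1$\\
V.7 & $y^2-xy$; $1$ & $xy(y-x)$ & 2 & $O,(0,-1)$ & $1,(1,1),(1,1)$\\
V.8 & $y^2-xy$; $gx$, $0<g\ne1$ & $x^2y(y-x)$ & 1 & $O_4$ & $1,1,1$\\
V.2 & $-x^2-y^2$; $g(x+4)$, $g>0$ & $x(x+4)(x^2+y^2)$ & 1 & $O,(0,4g)$ & $1$\\
V.9 & $-x^2-y^2$; $2$ & $x(x^2+y^2)$ & 2 & $O,(0,2)$ & $1$\\
V.10 & $-x^2-y^2$; $gx$, $g>0$ & $x^2(x^2+y^2)$ & 1 & $O_4$ & $1$\\
V.11 & $y^2$; $x-1$ & $x(x-1)y^2$ & 1 & $O,(0,1),(1,0)_2$ & $1,2$\\
V.19 & $y^2$; $x$ & $x^2y^2$ & 1 & $O_4$ & $1,2$\\
V.14 & $-xy$; $gx+1-g$, $g\ne0,\pm1$ & $x^2\,r\,y$ & 1 & $O,(\rho,0)$ & $(2,2),1$\\
V.18 & $-xy$; $1$ & $x^2y$ & 2 & $O$ & $(2,2),(1,1)$\\
V.23 & $-x^2$; $x+2$ & $x^3(x+2)$ & 1 & $O$ & $(3,3)$\\ \hline
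\multicolumn{6}{|c|}{Form \SF5 (in V.21 the coordinate $x$ is translated); we list $(\dot x,\dot y)$}\\ \hline
V.21 & $(x^2-1,\ x+2y)$ & $(x-1)^2(x+1)$ & 2 & $\pm(1,-\frac12)$ & $(2,2),1$\\
V.28 & $(x^2,\ 1+x)$ & $x^3$ & 2 & none & $(2,4),1$\\
V.26 & $(-x,\ y-x^2)$ & $x$ & 4 & $O$ & $(3,3)$\\ \hline
\end{longtable}}

\noindent\emph{Proof of Theorem \ref{th:orbits}.}
By Lemma \ref{lem:mult} and Proposition \ref{pr:forms}, a system with
$\MIL\ge5$ has one of the five canonical forms. For each of them $E=\pm GT$,
where $G$ is a product of four invariant lines (powers of $Z$ included) and $T$
is linear:
\[
\begin{array}{c|ccccc}
 & \SF1 & \SF2 & \SF3 & \SF4 & \SF5\\ \hline
G & pq & |\varphi|^2 & p^2 & x\,r\,W & x\,r^2\\
T & \ q'-p'\ & \ \operatorname{Im}\varphi'\ & \ p''y+s'\ &
 \ 2r_0+gx+W_y\ & \ 2r_0y-s_1x-2s_0 .
\end{array}
\]
For \SF2 this follows from $\ddot z=\varphi'\varphi$. For the others it follows
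from $E=p(\X q-p'q)$, using $\X W=(2r+W_y)W$ in the case of \SF4. Thus $F=GT$ if
$T$ is invariant, and $F=G$ if it is not. We now normalize each form and decide
which of these holds. The multiplicities are confirmed in \S\ref{ss:mult}.

\subsection{Systems of the forms \SF1 and \SF2}

For a polynomial $p$ of degree at most two in one variable, let
$\delta_p=p'^2-2pp''$ be its discriminant. An affine change of the variable
preserves $\delta_p$ and reduces the right side of $\dot x=p(x)$ to
$x^2-\delta_p/4$, to a multiple of $x$, or to $1$, according to its degree. Time
rescaling multiplies all the discriminants by the same positive number.

In \SF1 we may assume $\deg p=2$, and $q\ne0$ by coprimality. If $\deg q=2$, the
pair $\{\delta_p,\delta_q\}$ up to a positive factor gives the first eight rows.
If $\deg q=1$, we rescale time to get $q=2y$, and the value of $\delta_p$ gives
the next four. If $\deg q=0$, the sign of $\delta_p$ gives the last three. Since
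\[
 2\,\X T=q'^2-p'^2+\delta_p-\delta_q ,
\]
the line $T$ is invariant exactly when $\delta_p=\delta_q$.

In \SF2 we reach $\dot z=z^2+k$, and $k\in\C$ may be conjugated or multiplied by
a positive number. So $k$ is $-1$, $1$, $0$ or $g+i$. The same identity in the
coordinates $z,\bar z$ shows that $T$ is invariant exactly when $k$ is real.

\subsection{Systems of the form \SF3}

Affine changes of $x$ preserve this form, and the shear $y\to y+m$ adds
$pm'-p'm$ to $s$.

If $\deg p=2$, take $p=k-x^2$ with $k\in\{0,\pm1\}$. Shears add arbitrary
combinations of $x$ and $k+x^2$ to $s$, so we may take $s\in\{0,1\}$. The line
$T=-2y$ is invariant exactly when $s=0$, and then $k\ne0$ by coprimality. This
gives VI.8, VI.9, V.22, V.25 and V.29.

If $\deg p\le1$, then $\deg s=2$. Translate $x$ to remove $s_1$. Remove $s_0$ by
a shear, with $m$ constant if $\deg p=1$ and $m$ a multiple of $x$ if
$\deg p=0$. After scaling, $s=-x^2$ and $p$ is $x$, $1+x$ or $1$. The line
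$T=-2x$ is invariant only in the first case. This gives VI.11, V.27 and V.30.

\subsection{Systems of the form \SF4}

Normalize $W$ and $g$ as in Remark \ref{rem:W}. If $g^2=\Delta$, the system is
the sum of $r_0(x,y)$ and one of the pairs \eqref{N0}. The first three pairs
give \SF1 and the last two give \SF3. So assume $g^2\ne\Delta$. From
$\X W_y=rW_y+WW_{yy}$ and $2WW_{yy}=W_y^2-\Delta x^2$ we get
\[
 2\,\X T\equiv(g^2-\Delta)\,x^2\pmod T .
\]
Now $T$ is not constant, since $W_y=-gx$ would give $\Delta=g^2$. It is not a
multiple of $x$, since $r_0=a=0$ would make $x$ a common factor of $p$ and $q$.
Hence $T$ is not invariant.

A dilation combined with a time rescaling multiplies $r_0$ by any nonzero number
without changing $g$ or $W$. So it only matters whether $r_0$ vanishes.
Coprimality excludes $r=0$, and it excludes $r_0=0$ for $W_4$ and $W_5$. For
$W_3$ and $W_5$ we have $g=1$. The remaining possibilities are the eleven rows
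of this form in the table.

\subsection{Systems of the form \SF5}

Here shears add arbitrary combinations of $r_0$ and $gx^2+2r_0x$ to $s$. If
$g\ne0$, we remove $s_2$. If then $s_1=0$, we have \SF1. Otherwise scaling and
translation give V.21 when $r_0\ne0$, and V.28 when $r_0=0$; in the latter case
$s_0\ne0$ by coprimality. If $g=0$, then $r_0s_2\ne0$, and removing $s_0,s_1$
gives V.26. In these three rows $T$ is proportional to $4y+x-1$, $x+2$ and $y$.
The derivatives of these functions on their own zero sets are $(x+1)^2$, $4$
and $-x^2$, so $T$ is not invariant.

\subsection{The multiplicities}\label{ss:mult}

All the systems of Table 1 lie in $\QQ$, and we have found that $\deg F=5$ in
the rows VI and $\deg F=4$ in the rows V. By Lemma \ref{lem:mult} it remains to
approximate each of them by systems with $\deg F$ distinct invariant affine
lines.

For generic coefficients in \SF1, \SF2 or \SF4, the polynomial $G$ is a product
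of four distinct affine lines. The forms \SF3 and \SF5 are the limits as
$\varepsilon\to0$ of the systems
\begin{align}
 \dot x&=p(x), & \dot y&=\frac{p(u)-p(x)}{\varepsilon}+s(u),
   & u&=x+\varepsilon y,\label{def1}\\
 \dot x&=x\,r(x), & \dot y&=-r_0yu+s_0u^2+s_1xu+s_2x^2,
   & u&=1-\varepsilon y.\label{def2}
\end{align}
In \eqref{def1} we have $\dot u=(p+\varepsilon s)(u)$. In \eqref{def2},
$\dot u-r_0u$ is a quadratic form in $x,u$. So in the coordinates $x,u$ these
systems have the forms \SF1 and \SF4. This settles the rows V.

The system \SF1 has five distinct invariant affine lines when $p,q$ are both
quadratic and $\delta_p=\delta_q\ne0$. Every system \SF1 with $\deg p=2$ and
$\delta_p=\delta_q$ is a limit of these. Indeed, perturb $q$ to make it
quadratic and adjust the constant term of $p$ to restore the equality; if the
common value is zero, move both constant terms slightly. Likewise
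$\dot z=z^2+k$ has five distinct invariant affine lines for real $k\ne0$, and
VI.6 is the limit $k\to0$. In VI.8, VI.9 and VI.11 we have $s=0$ or
$(p,s)=(x,-x^2)$. Then $\delta_{p+\varepsilon s}=\delta_p$, so \eqref{def1}
reduces these rows to the case of \SF1. This settles the rows VI.

\subsection{Distinction of the orbits}

The last two columns of Table 1 are read from $P=Q=0$ and $C_2=0$. The lines,
with their multiplicities, incidences and complex conjugation, separate all the
rows except the pairs VI.10 and VI.11, V.11 and V.12, V.17 and V.18. The last
column separates these.

An equivalence between two members of one of the families V.3--V.6, V.13, V.15
preserves the two directions of the invariant affine lines, and it can exchange
them only in V.3, V.5 and V.6. So it preserves the two discriminants, up to this
exchange and a common positive factor. In V.1, V.2, V.8, V.10 and V.14 the
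configuration singles out the origin and the line $x=0$. An equivalence is then
a linear map preserving this line, with a time rescaling. It preserves
$g^2/\Delta$, and also $g/\beta$ when $a=0$. In every case these data determine
$g$ within the stated range. \qed

\begin{remark}\label{rem:compare}
The representatives in \cite{SV} are those of Table 1, with the following
differences. In the rows of the form \SF4, our coordinates are expressed through
those of \cite{SV} as $(x+1,y)$ in V.1, V.7, V.14, V.18, as $(x-2,y+g)$ in V.2,
$(x,y+1)$ in V.9, $(y+1,x)$ in V.11, $(y,x)$ in V.19 and $(x-1,y-2)$ in V.23.
We have reduced the ranges of $g$ so that each orbit occurs once. The values
$g=\pm1$ must be excluded from V.3 and V.5, where they give six lines. The
parameter which the arXiv version of \cite{SV} keeps in V.26 and V.30 is removed
by a translation and a shear. Thus the class $\MIL=5$ consists of 19 single
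orbits and 11 one-parameter families.
\end{remark}

\section{The invariant conditions for the systems with $\MIL\ge5$}

\begin{theorem}\label{th:cond}
A system in $\QQ$ is equivalent to a system in a given row of Table 1 if and
only if it satisfies the conditions attached to that row in Table 2. In
particular these conditions are invariant under affine transformations and time
rescaling.
\end{theorem}

\begin{center}\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\multicolumn{3}{r}{\bf Table 2}\\ \hline
Common conditions & Further conditions & Row (with its last conditions)\\ \hline\hline
$N=0$, $\eta>0$ & $B_3=0$ & VI.1 ($H_1>0$), VI.2 ($H_1<0$), VI.5 ($H_1=0$)\\
 & $B_3\ne0$, $B_2=H_4=0$, $H_5>0$ & V.3 ($H_1>0$), V.5 ($H_1<0$)\\
 & $B_3\ne0$, $B_2=H_4=0$, $H_5<0$ & V.4\\
 & $B_3\ne0$, $B_2=H_4=H_5=0$ & V.12 ($H_1>0$), V.16 ($H_1<0$)\\ \hline
$N=0$, $\eta<0$ & $B_3=0$ & VI.3 ($H_1<0$), VI.4 ($H_1>0$), VI.6 ($H_1=0$)\\
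 & $B_3\ne0$, $B_2=0$ & V.6\\ \hline
$N=\eta=0$, $M\ne0$ & $B_3=H_2=0$, $H\ne0$ & VI.8 ($H_3>0$), VI.9 ($H_3<0$)\\
 & $B_3\ne0$, $B_2=H_2=0$ & V.22 ($H_3>0$), V.25 ($H_3<0$), V.29 ($H_3=0$)\\ \hline
$N=\eta=0$, $M\ne0$, & $N_1=N_2=0$ & VI.7 ($D\ne0$), VI.10 ($D=0$)\\
$B_3=H=0$ & $N_1=0$, $N_2\ne0$, $D\ne0$ & V.13 ($N_5>0$), V.15 ($N_5<0$), V.17 ($N_5=0$)\\
 & $N_1=D=0$, $N_2\ne0$ & V.20 ($N_5>0$), V.24 ($N_5<0$)\\
 & $N_1\ne0$, $N_2=0$ & V.21 ($D\ne0$), V.28 ($D=0$)\\ \hline
$N=M=B_3=0$ & $N_3=N_4=0$ & VI.11\\
 & $N_3=0$, $N_4\ne0$ & V.27 ($D_1\ne0$), V.30 ($D_1=0$)\\
 & $N_3\ne0$, $D_1=0$ & V.26\\ \hline
$N\ne0$, $\theta=B_3=0$ & $\eta>0$, $\mu\ne0$ & V.1 ($H_1\ne0$), V.8 ($H_1=0$)\\
 & $\eta<0$, $\mu\ne0$ & V.2 ($H_1\ne0$), V.10 ($H_1=0$)\\
 & $\eta=0$, $M\ne0$, $\mu\ne0$ & V.11 ($D\ne0$), V.19 ($D=0$)\\
 & $\mu=H_6=0$ & V.7 ($\eta>0$), V.9 ($\eta<0$)\\
 & $\eta=\mu=H_6=0$, $M\ne0$ & V.14 ($K\ne0$), V.18 ($K=0$)\\
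 & $M=N_6=0$ & V.23\\ \hline
\end{tabular}
\end{center}

\noindent\emph{Proof of Theorem \ref{th:cond}.}
Every set of conditions in Table 2 implies $\theta=0$, and by Lemma
\ref{lem:theta} every system in Table 1 has $\theta=0$. By Remark \ref{rem:cov}
we may therefore assume that
\[
 \dot x=k+cx+dy+p_2,\qquad \dot y=l+ex+fy+q_2,
\]
with the quadratic part normalized as in Lemma \ref{lem:theta} and Remark
\ref{rem:W}. Here $C_0=ky-lx$, $C_1=-ex^2+(c-f)xy+dy^2$ and $D_1=c+f$. For each
quadratic part we must see that the conditions are unaffected by translations,
that the representatives satisfy them, and that they force the system into the
stated row. In each case one set of formulas shows all three.

For the quadratic part $(gx^2,\ gxy+W)$, moving the origin to $(x_0,y_0)$ leaves
$d$ unchanged and adds
\begin{equation}\label{transl}
 2gx_0\ \text{ to }c,\qquad 2\gamma x_0+(g+\beta)y_0\ \text{ to }e,\qquad
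 (g+\beta)x_0+2ay_0\ \text{ to }f .
\end{equation}
The polynomials $H_2$ and $H_6$ occur in Table 2 only when $ag=0$. Then
$2H-N=-(2h+n)x^2$, so
\begin{equation}\label{H2}
 H_2=4\big[h(c-f)-nf\big]x^2+4(2h+n)\,d\,xy .
\end{equation}
The bracket equals $\Delta c$ if $g=0$, and $(g+\beta)((g+\beta)c-2gf)$ if
$a=0$. By \eqref{transl}, translations change neither $H_2$ nor $H_6$.

\subsection{The case $N\ne0$}

By \eqref{transl}, the equations $e=0$, $f=c$ form a linear system in $x_0,y_0$
of determinant $n\ne0$. So after a translation
\[
 \dot x=k+dy+x\,r,\qquad \dot y=l+y\,r+W,\qquad r=c+gx .
\]
This is the form \SF4, with $g^2\ne\Delta$, exactly when $d=k=l=0$. The
definition of $D$ gives
\begin{equation}\label{DR}
 D(0,1)=-gd^2,\qquad\text{and}\qquad D=-c^2C_2+(ky-lx)H\quad\text{if }d=0 .
\end{equation}
Since $C_2=-xW$, the condition $B_3=0$ implies $gd=0$. Also $H\ne0$, by
\eqref{quad} and $n\ne0$. We show that $d=k=l=0$ is equivalent to the condition
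in the table.

\smallskip\noindent
\textbf{The subcase $\mu\ne0$: the condition is $B_3=0$.} Here $ag\ne0$, so we
may assume $d=0$. Then $B_3=0$ means that $(ky-lx)(hx+4agy)$ is a constant
multiple of $W$. The second factor does not divide $W$, because
$W(4ag,-h)=an^2\ne0$. So the condition is $k=l=0$.

\smallskip\noindent
\textbf{The subcase $\mu=0$, $M\ne0$: the condition is $B_3=H_6=0$.} By Lemma
\ref{lem:B}(a) and \eqref{H2}, this says that $D=\lambda C_2$ and
\[
 \big(ncx-(2h+n)\,dy\big)^2=-\lambda n^2x^2 .
\]
If $g\ne0$, then $d=0$. If $g=0$, then $2h+n=\Delta\ne0$, and again $d=0$. So
the condition is that $d=0$ and $D=-c^2C_2$. By \eqref{DR} this means $d=k=l=0$.

\smallskip\noindent
\textbf{The subcase $M=0$: the condition is $B_3=N_6=0$.} Here $C_2$ is a cube,
so $W=-x^2$ and $g=1$, and we may assume $d=0$. For arbitrary $e,f$ we have
$N_6=8D+8(c^2-cf+f^2-3k)x^3$. A translation replaces $(k,c,f)$ by
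$(k+cx_0+x_0^2,\ c+2x_0,\ f+x_0)$, which leaves this unchanged. When $e=0$ and
$f=c$ we have $D=(l-c^2)x^3-kx^2y$. So $B_3=0$ means $k=0$, and then
$N_6=8lx^3$.

\smallskip
It remains to identify the row. By \eqref{quad}, $W=W_1$ if $\eta>0$ and $W=W_2$
if $\eta<0$. If $\eta=0\ne M$, then $W=W_3$ when $\mu\ne0$ and $W=W_4$ when
$\mu=0$. The vanishing of $g$ is detected by $\mu$ for $W_1,W_2$, and by
$K=2g(g-1)x^2$ for $W_4$. The vanishing of $r_0=c$ is detected by $D=-c^2C_2$
and, if $\eta\ne0$, by $H_1=576c^2\eta$. This is the last block of Table 2.

\subsection{The case $N=0$}

The quadratic part is $z^2$ or one of the pairs \eqref{N0}, of which the second
and third differ only by an exchange of the coordinates. The polynomials
$\eta,M,H$ distinguish the five possibilities.

\smallskip\noindent
\textbf{The subcase $\eta>0$: quadratic part $(x^2,y^2)$.} Translate so that
$c=f=0$. Then $C_2=xy(x-y)$ and
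\begin{equation}\label{D1}
 D=e^2x^3+4lx^2y-4kxy^2-d^2y^3 .
\end{equation}
Hence $H_3=-(12e^2+32l)x^2+16(k+l)xy-(12d^2+32k)y^2$. As
$(C_2,D_2)^{(1)}=-2(x^2-4xy+y^2)$, we get $H_4=96(d^2+e^2)$. Thus $H_4=0$ means
that the system is $(x^2+k,\ y^2+l)$, and then $B_2=0$ by Lemma \ref{lem:B}(b).
The condition $B_3=0$ means $d=e=0$ and $k=l$. When $d=e=0$,
\[
 (D,D)^{(2)}=-128(l^2x^2-klxy+k^2y^2),\qquad
 (D,D_2)^{(1)}=-8\big(lx^2-2(k+l)xy+ky^2\big).
\]
With \eqref{MC} this gives $H_1=-1152(k+l)$ and $H_5=6144\,kl$. These two
numbers determine the signs of $k$ and $l$ up to order, and so the row.

\smallskip\noindent
\textbf{The subcase $\eta<0$: quadratic part $z^2$.} After a translation
$\dot z=z^2+d\bar z+k$, with $d,k\in\C$. In the coordinates $z,\bar z$, formula
\eqref{D1} holds with $e=\bar d$ and $l=\bar k$. By Lemma \ref{lem:B}(b),(c),
$B_2=0$ if and only if $d=0$, which is the form \SF2. The condition $B_3=0$
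means that moreover $k$ is real. Then $D=4kC_2$, and $H_1=-2304k\eta$ has the
sign of $k$.

\smallskip\noindent
\textbf{The subcase $\eta=0$, $MH\ne0$: quadratic part $(-x^2,-2xy)$.} Translate
so that $e=f=0$. Then $C_2=x^2y$ and $D=4x^2(lx-ky)+2cd\,xy^2+d^2y^3$. By Lemma
\ref{lem:B}, $B_2=0$ means $d=0$, and $B_3=0$ means $d=l=0$. When $d=0$ we have
$H_2=16cx^2$ by \eqref{H2}, and $H_3=32kx^2$. So $B_2=H_2=0$ means that the
system is $(k-x^2,\ l-2xy)$, of the form \SF3, and $B_3,H_3$ determine the row.

\smallskip\noindent
\textbf{The subcase $\eta=H=0$, $M\ne0$: quadratic part $(x^2,0)$.} Here
$C_2=x^2y$ and $D=-y(dy-fx)^2$. So each of the conditions $B_2=0$ and $B_3=0$
means $d=0$, and the conditions for V.22, V.25, V.29 cannot hold. When $d=0$,
with $\delta_p=c^2-4k$, we have
\[
 D=-f^2x^2y,\qquad N_1=8ex^4,\qquad N_2=4(f^2-\delta_p)x,\qquad
 N_5=16\,\delta_p\,x^2 .
\]
Translations do not change $e,f,\delta_p$. If $N_1=0$, the system has the form
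\SF1 with $\delta_q=f^2$, and $D,N_2,N_5$ determine the row. If $N_2=0$, then
$p'=-f$ at a real root of $p$, so the system has the form \SF5 with $s_2=0$ and
$s_1=e$. For $e\ne0$ it is V.21 if $f\ne0$, and V.28 if $f=0$.

\smallskip\noindent
\textbf{The subcase $M=0$: quadratic part $(0,-x^2)$.} Here $C_2=x^3$ and
$D=-x(dy-fx)^2$, so $B_3=0$ means $d=0$. In that case
\[
 N_3=3(c-f)x^3,\qquad D_1=c+f,\qquad\text{and}\qquad
 N_4=6(2k+ce)x^2\quad\text{if }c=f .
\]
Translations do not change $c$, $f$ or $2k+ce$. If $N_3=0$, the system has the
form \SF3 with $T=e-2x$, and this line is invariant exactly when $N_4=0$. So we
obtain VI.11 if $N_4=0$, and otherwise V.27 if $c\ne0$ and V.30 if $c=0$. If
$N_3\ne0=D_1$, then $f=-c\ne0$. After a translation this is the form \SF5 with
$g=0$, that is, V.26. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AGL} J. C. Art\'es, B. Gr\"unbaum, J. Llibre,
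\emph{On the number of invariant straight lines for polynomial differential
systems}. Pacific J. Math. \textbf{184} (1998), 207--230.

\bibitem{BM} S. Bedrouni, D. Mar\'{\i}n,
\emph{Une nouvelle d\'emonstration de la classification des feuilletages
convexes de degr\'e deux sur $\mathbb P^2_{\C}$}. Bull. Soc. Math. France
\textbf{148} (2020); arXiv:1909.01615.

\bibitem{BSV} C. Bujac, D. Schlomiuk, N. Vulpe,
\emph{Quadratic differential systems possessing two parallel invariant affine
lines}. Prepublicaci\'o n\'um. 8, Departament de Matem\`atiques, Universitat
Aut\`onoma de Barcelona, 2021.

\bibitem{CLP} C. Christopher, J. Llibre, J. V. Pereira,
\emph{Multiplicity of invariant algebraic curves in polynomial vector fields}.
Pacific J. Math. \textbf{229} (2007), 63--117.

\bibitem{Darb} G. Darboux,
\emph{M\'emoire sur les \'equations diff\'erentielles alg\'ebriques du premier
ordre et du premier degr\'e}. Bull. Sci. Math. (2) \textbf{2} (1878), 60--96,
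123--144, 151--200.

\bibitem{FP} C. Favre, J. V. Pereira,
\emph{Webs invariant by rational maps on surfaces}. Rend. Circ. Mat. Palermo
\textbf{64} (2015), 403--431.

\bibitem{Olver} P. J. Olver, \emph{Classical Invariant Theory}. London Math.
Soc. Student Texts \textbf{44}, Cambridge University Press, 1999.

\bibitem{Per} J. V. Pereira,
\emph{Vector fields, invariant varieties and linear systems}. Ann. Inst. Fourier
\textbf{51} (2001), 1385--1405.

\bibitem{SV} D. Schlomiuk, N. Vulpe,
\emph{Planar quadratic vector fields with invariant lines of total multiplicity
at least five}. Qual. Theory Dyn. Syst. \textbf{5} (2004), 135--194. Our
references are to the version arXiv:math/0405094.

\bibitem{SV4} D. Schlomiuk, N. Vulpe,
\emph{Planar quadratic differential systems with invariant straight lines of the
total multiplicity 4}. arXiv:math/0405319.

\bibitem{Sh} D. Shemesh, \emph{Common eigenvectors of two matrices}. Linear
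Algebra Appl. \textbf{62} (1984), 11--18.

\end{thebibliography}}
\end{document}
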